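# Two-sided bounds on the $Q^2$ dependence of the asymmetry $A_1$ from the similarity of $g_1$ and $F_3$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ratio $A_1^*=g_1/F_3$ has been used as an approximately $Q^2$-independent quantity for moving measured asymmetries to a common scale. We replace this approximation by a comparison principle. In the nonsinglet channel, bounds on the $x$-slope of $A_1^*$ at one scale persist at all higher scales and bound the $Q^2$ correction of every bin from both sides. We prove this at next-to-leading order for $\alpha_s\le\pi/6$, and through N$^3$LO for sufficiently small coupling. It gives upper and lower bounds on the Bjorken sum from data on a single curve $Q^2(x)$, without parametrizing $g_1$. The gluon contribution is bounded at leading order by unpolarized quantities.

PACS number(s): 13.60.Hb, 11.55.Hx, 13.88.+e

## 1 Introduction

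Polarized deep-inelastic scattering now tests the Bjorken sum rule to about 9% in a single experiment [1]. The structure function (SF) $g_1$ is obtained from the asymmetry $A_1$ through
$$g_1(x,Q^2)=A_1(x,Q^2)\,F_1(x,Q^2).\tag{1}$$
In a fixed-target experiment each bin $x_i$ has its own mean scale $Q_i^2$, which grows with $x_i$. The points must therefore be moved to a common $Q^2$ before they are integrated.

Kotikov and Peshekhonov [2] observed that $F_3$ and the nonsinglet part of $g_1$ obey the same evolution equation. They argued that $A_1^*=g_1/F_3$ is nearly independent of $Q^2$, which gives
$$A_1^{\rm KP}(x_i,Q^2)=\frac{F_3(x_i,Q^2)}{F_3(x_i,Q_i^2)}\,\frac{F_1(x_i,Q_i^2)}{F_1(x_i,Q^2)}\,A_1(x_i,Q_i^2).\tag{2}$$
This formula treats each bin separately, but neither the size nor the sign of its error was determined.

Later analyses use QCD fits, which have reached NNLO [3]. The scheme-invariant nonsinglet evolution is available at N$^3$LO [4], and its four-loop splitting function is now known exactly [5]. Such evolution needs the whole input function at one scale. A fit supplies it, and the dependence on the fitted form is estimated by varying that form [1].

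The model-independent results known to us concern positivity and convexity of the distributions themselves. They rest on the kinetic form of the DGLAP equation [6–8], and at NLO the polarized kernels were examined numerically [7]. Positivity limits the value of an asymmetry, but does not fix the direction in which it moves.

In this article we derive the term missing from Eq. (2), with guaranteed upper and lower limits (Eqs. (9) and (13)). The same limits give a rigorous error for a correction taken from a fit. The method adapts the notion of a stochastically monotone Markov process [9]. The new ingredients are an analytic inequality for the NLO kernel and a proof that it preserves the ordering of ratios. We work at leading twist with massless quarks.

## 2 The $Q^2$ dependence of the ratio $g_1/F_3$

We begin with the nonsinglet (NS) channel. Put
$$g=6\,(g_1^p-g_1^n),\qquad F=\tfrac12\,(F_3^{\nu}+F_3^{\bar\nu}),\qquad A^*=g/F .$$
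Let $t=\ln(Q^2/Q_0^2)$, $a=\alpha_s/2\pi$ and $b=11/2-n_f/3$. Through NLO, $g$ and $F$ solve the same scheme-invariant equation [10–12],
$$\partial_t u=K\otimes u,\qquad K(z,t)=aC_F\,p(z)+a^2\big[P^{(1)-}(z)-b\,c_3^{(1)}(z)\big].\tag{3}$$
Here $p=(1+z^2)/(1-z)$, and $\otimes$ is the Mellin convolution. We display $K$ for $z<1$; the endpoint terms are the usual ones. "Solution" always means the Mellin solution of Eq. (3).

Fix a window $x_0\le x\le1$ and an exponent $\lambda\ge0$. We need two properties:

- **(K)** For all $t\ge0$, $z^\lambda K(z,t)$ is nonnegative and nondecreasing on $[x_0,1)$.
- **(F)** $x^\lambda F(x,Q_0^2)$ is continuous and nonincreasing on $[x_0,1]$. It is positive for $x<1$ and vanishes at $x=1$.

Property (F) concerns unpolarized data at one scale. For $\lambda=0$ it says only that $F_3$ falls with $x$. The value $\lambda=1/2$ corresponds to the Regge behaviour used in [2].

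Property (K) holds at LO with $\lambda=0$ for every $x_0$. For NLO the Appendix proves the following.

**Result 1.** *Let $n_f=3,4$ or $5$ and $\alpha_s\le\pi/6$. Then $K>0$ on $(0,1)$. Property (K) holds with $\lambda=0$ for $x_0\ge e^{0.55-b}$, and hence for $x_0=0.02,\ 0.027,\ 0.038$ respectively. It holds for every $x_0>0$ if $\lambda>0$ and*
$$\lambda\,(2\pi/\alpha_s-4.8)\ \ge\ 1/\lambda+0.43 .\tag{4}$$

Thus $\lambda=1/2$ is allowed in the whole range of $\alpha_s$. One may take $\lambda=1/3$ for $\alpha_s\le0.41$ and $\lambda=1/4$ for $\alpha_s\le0.27$.

At NNLO and N$^3$LO, write the kernel of $g$ as $\sum_l a^{l+1}K_l$. Each $K_l$ is analytic on $(0,1)$. At $z\to1$ it has a termwise differentiable expansion in powers of $1-z$ and $\ell=-\ln(1-z)$, with leading term $C_F\,p(z)\,b^l\ell^l$ (see Eq. (3.26) of [12], and [5,13]).

It follows that $K_l/p$ and $K_l'/p'$ tend to $+\infty$ at $z\to1$ for $l\ge1$. Both are therefore bounded below on $[x_0,1)$. Since $p,p'>0$, property (K) holds with $\lambda=0$ once $a$ is below a constant depending on $x_0$.

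At these orders $F_3$ has additional $d^{abc}d_{abc}$ terms [13]. There, $F$ is to be understood as $F_3(x,Q_0^2)$ evolved with the kernel of $g$.

We now derive the consequences of (K) and (F). Let $u$ be a solution such that $u/F$ is continuous and nondecreasing on $[x_0,1]$ at $Q_0^2$. Set
$$y=\ln(1/x),\qquad Y=\ln(1/x_0),\qquad \varphi_t(y)=x^\lambda F,\qquad \psi_t(y)=x^\lambda u,$$
with $\varphi_t=\psi_t=0$ for $y\le0$. Define $\nu_t(s)=e^{-\lambda s}K(e^{-s},t)$ for $0<s\le Y$, and $\nu_t=0$ for $s>Y$.

By (K), $\nu_t$ is nonnegative and nonincreasing, and $s\,\nu_t(s)$ is integrable. By (F), $\varphi_0$ is nondecreasing.

Values $z<x_0$ affect the window only through a factor common to all solutions. Hence, for $y\le Y$,
$$\varphi_t=N(t)\,\mu_t*\varphi_0,\qquad \psi_t=N(t)\,\mu_t*\psi_0,\tag{5}$$
where $N>0$, the star is the ordinary convolution in $y$, and
$$\int e^{-\omega s}\mu_t(ds)=\exp\Big[-\int_0^t\!dt'\!\int_0^\infty\! ds\,\nu_{t'}(s)\,(1-e^{-\omega s})\Big].\tag{6}$$
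By the Lévy–Khintchine theorem [14], $\mu_t$ is a probability measure on $[0,\infty)$. It has no drift, so it gives positive weight to every interval $[0,\varepsilon)$. In particular $\varphi_t(y)>0$ for $y>0$.

Consider first a single step
$$\varphi\to\varphi+n*\varphi,\qquad \psi\to\psi+n*\psi,\tag{7}$$
where $n(s)\ge0$ is bounded and nonincreasing. Suppose that $\varphi$ is nondecreasing and that $\psi/\varphi$ is continuous, bounded and nonincreasing on $(0,Y]$. The new $\varphi$ is again nondecreasing. We claim that the new ratio is again nonincreasing.

The old ratio is a constant plus a positive superposition of step functions $\Theta(c-y)$. By linearity it suffices to treat one of them. For $y\le c$ the new ratio equals 1. For $y>c$ it equals
$$\frac{\int_0^c n(y-v)\,\varphi(v)\,dv}{\varphi(y)+(n*\varphi)(y)}\ \le\ 1 .\tag{8}$$
The numerator is nonincreasing in $y$, and the denominator is nondecreasing. This proves the claim. The new ratio is also continuous and bounded, so the step can be repeated.

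Next replace $\nu$ by $\min(\nu,\Lambda)$, and divide $[0,t]$ into short intervals. Let $n_j(s)$ be the integral of the truncated $\nu$ over the $j$-th interval. Each $n_j$ is admissible in (7).

Up to normalization, the product of these steps is convolution with a probability measure whose Laplace transform is
$$\prod_j\frac{1+\tilde n_j(\omega)}{1+\tilde n_j(0)} ,$$
where the tilde denotes the Laplace transform. This tends to (6) when the intervals shrink and then $\Lambda\to\infty$. The measures therefore converge weakly to $\mu_t$. Since $\varphi_0$ and $\psi_0$ are bounded and continuous on $(-\infty,Y]$, the convolutions converge pointwise. Hence $\psi_t/\varphi_t$ is nonincreasing in $y$.

Finally, evolution from $t$ to $t'>t$ is again convolution with a positive measure. So $u/F$ at $(x,t')$ is a weighted mean of its values at $(x',t)$ with $x'\ge x$. None of these is smaller than the value at $(x,t)$. We have proved:

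**Result 2.** *Assume (K) and (F). If $u/F$ is continuous and nondecreasing in $x$ at $Q_0^2$, then it is nondecreasing in both $x$ and $Q^2$ for $x_0\le x<1$ and $Q^2\ge Q_0^2$.*

Some condition of this kind is unavoidable. Take $u$ concentrated near $x=1$. To first order in $t$ one finds $u/F\propto t\,K(x)/F(x)$, so $K/F$ must be nondecreasing. Properties (K) and (F) ensure this with a power of $x$ placed between the two functions.

To bound the size of the effect, take a second solution $H$ whose ratio $r=H/F$ is continuous and nondecreasing at $Q_0^2$. Suppose that at this scale
$$\kappa_-\,dr\ \le\ dA^*\ \le\ \kappa_+\,dr\qquad\text{on }[x_0,1],$$
with constants $\kappa_\pm$ of either sign. Then Result 2 applies to each of $H$, $g-\kappa_-H$ and $\kappa_+H-g$. This gives our main statement.

**Result 3.** *Under these assumptions, let $\Delta$ denote the increment from $(x_1,Q_1^2)$ to $(x_2,Q_2^2)$, where $x_0\le x_1\le x_2<1$ and $Q_0^2\le Q_1^2\le Q_2^2$. Then $\Delta r\ge0$ and $\kappa_-\Delta r\le\Delta A^*\le\kappa_+\Delta r$. In particular, for any $Q^2,Q_i^2\ge Q_0^2$, in either order,*
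$$A^*(x_i,Q^2)=A^*(x_i,Q_i^2)+\kappa_i\,\big[r(x_i,Q^2)-r(x_i,Q_i^2)\big],\qquad \kappa_-\le\kappa_i\le\kappa_+ .\tag{9}$$

The constants cannot be improved, since $g=\kappa_\pm H+{\rm const}\cdot F$ attains them. For a given bin only the slopes on $[x_i,1]$ are needed.

No monotonicity of $A^*$ is required here. Let $A^*(x,Q_0^2)$ be continuous, with finite total variation $V(x)$ on $[x,1]$. Choose $r=-V$ at $Q_0^2$ and $\kappa_\pm=\pm1$. At fixed $x$, the function $r$ rises from $-V(x)$ and never exceeds zero. Therefore
$$\int_{Q_0^2}^{\infty}dQ^2\,\Big|\frac{\partial A^*(x,Q^2)}{\partial Q^2}\Big|\ \le\ V(x).\tag{10}$$
The whole scaling violation of $A^*$ is thus limited by its $x$ dependence at one scale.

We turn to a single target, whose SF have a singlet part. At LO, with $e=\sum_q e_q^2$,
$$\begin{aligned}\partial_t g_1&=K\otimes g_1+\tfrac12\,a\,e\,(2z-1)\otimes\Delta G,\\ \partial_t F_1&=K\otimes F_1+\tfrac12\,a\,e\,\big(z^2+(1-z)^2\big)\otimes G .\end{aligned}\tag{11}$$
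LO evolution preserves the positivity of parton densities of definite helicity [7,8], so $|\Delta G|\le G$. Also $|2z-1|\le z^2+(1-z)^2$. The first source in (11) is therefore bounded in modulus by the second.

Let $U$ be the positive evolution operator of Eq. (3) from $Q_i^2$ to $Q^2\ge Q_i^2$. Integrating both sources with it gives
$$\big|g_1(Q^2)-U g_1(Q_i^2)\big|\ \le\ F_1(Q^2)-U F_1(Q_i^2).\tag{12}$$
Now apply Result 3 to $Ug_1$, with $Q_0=Q_i$ and with $\kappa_\pm$ bounding the slope of $g_1/F_3$ at that scale. We obtain the completed form of Eq. (2):
$$A_1(x_i,Q^2)=A_1^{\rm KP}(x_i,Q^2)+\kappa_i\,\frac{F_3(x_i,Q^2)}{F_1(x_i,Q^2)}\,\big[r(x_i,Q^2)-r(x_i,Q_i^2)\big]+\delta_i ,\tag{13}$$
$$\kappa_-\le\kappa_i\le\kappa_+,\qquad |\delta_i|\le1-\frac{[UF_1(Q_i^2)](x_i)}{F_1(x_i,Q^2)} .$$
The bound on $\delta_i$ contains only unpolarized quantities. For $Q^2<Q_i^2$ one interchanges the two scales and solves for the unknown asymmetry.

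If the gluon and pure-singlet terms are neglected, as in [2], then $\delta_i=0$. Equation (13) then holds at NLO in both directions. For $g_1^p-g_1^n$ these terms cancel, and Eq. (9) needs no such approximation.

## 3 Bounds on $A_1(x,Q^2)$ and $\Gamma_1(Q^2)$

We return to the NS channel and assume (K) and (F) throughout. There are three ways to use the results.

First, $H$ can be a measured unpolarized SF. An example is the proton–neutron difference of the interference function $F_3^{\gamma Z}$, which is proportional to $u_v-d_v$ at LO. If its ratio to $F$ increases with $x$, the bracket in Eq. (9) is taken directly from unpolarized data.

Second, $H$ can be an evolved fit to $g$, provided $H/F$ increases with $x$. Suppose that the true slope of $A^*$ at $Q_0^2$ differs from the fitted slope by at most a fraction $\eta$. Then Eq. (9) gives
$$\Big|\,g(x_i,Q^2)-H(x_i,Q^2)-\frac{F(x_i,Q^2)}{F(x_i,Q_i^2)}\,(g-H)(x_i,Q_i^2)\Big|\le\eta\,F(x_i,Q^2)\,\big|r(x_i,Q^2)-r(x_i,Q_i^2)\big| .\tag{14}$$
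The fitted $Q^2$ correction to $A^*$ is thus right to the same fraction $\eta$, in every bin and over any evolution length. The assumption can be checked against data. By Result 3, the slope $\Delta A^*/\Delta r$ between any two bins ordered in both $x$ and $Q^2$ must lie in $[1-\eta,1+\eta]$.

Third, one can dispense with $H$ and assume only that $A^*$ is continuous and nondecreasing at $Q_0^2$. Let the data lie on a continuously differentiable, nondecreasing curve $Q^2(x)$, $x_0\le x\le1$, with $Q^2(x_0)=Q_0^2$. Write $\bar A(x)=A^*(x,Q^2(x))$ for the measured values.

Result 2 gives, for $x'\ge x$,
$$\bar A(x)\ \le\ A^*(x',Q^2(x))\ \le\ \bar A(x').\tag{15}$$
Multiply by $F(x',Q^2(x))$ and apply the positive operator $U$ that evolves from $Q^2(x)$ to $Q^2\ge Q^2(x)$. This yields
$$\bar A(x)\ \le\ A^*(x,Q^2)\ \le\ \frac{\big[U\big(\bar A(\cdot)\,F(\cdot,Q^2(x))\big)\big](x)}{F(x,Q^2)} .\tag{16}$$
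The left side is the prescription of [2]. It is therefore a lower bound when a point is moved to higher $Q^2$. By Result 2 it is an upper bound when a point is moved to lower $Q^2\ge Q_0^2$.

For the first moment we work at LO or NLO, and no point has to be moved. Let $\Gamma_F(Q^2)=\int_0^1F\,dx$ be the Gross–Llewellyn Smith sum, and put $f=F/\Gamma_F$. The first moments of $g$ and $F$ carry the same perturbative factor. The two sum rules [15] therefore combine into
$$\frac{6\,\Gamma_1^{p-n}(Q^2)}{\Gamma_F(Q^2)}=\frac{g_A}{3},\qquad \Gamma_1^{p-n}=\int_0^1(g_1^p-g_1^n)\,dx .$$

For any solution $u$, the function $w=u/\Gamma_F$ evolves with a number-conserving kernel. Integrating its equation over $[x,1]$ gives the known law for truncated moments [16]:
$$\partial_t\int_x^1 w\,dx'=-\int_x^1 dx'\,w(x',t)\,R(x/x',t),\qquad R(z,t)=\int_0^zK(z',t)\,dz' .\tag{17}$$
Result 1 shows that $R\ge0$.

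Define the truncated moment along the curve by
$$T_u(x)=\int_x^1w(x',t(x))\,dx',\qquad t(x)=\ln\big(Q^2(x)/Q_0^2\big).$$
By Eq. (17),
$$-T_u'(x)=w(x,t(x))+t'(x)\int_x^1dx'\,w(x',t(x))\,R(x/x',t(x)).$$
Write this for $u=g$, subtract $\bar A(x)$ times the same equation for $u=F$, and integrate over $x$. Since $T_g(1)=0$, we find the exact identity
$$T_g(x_0)=B_g+D_g,\qquad B_g=\int_{x_0}^1\bar A(x)\,\big[-T_F'(x)\big]\,dx,\tag{18}$$
$$D_g=\int_{x_0}^1\!dx\,t'(x)\int_x^1\!dx'\,\big[A^*(x',Q^2(x))-\bar A(x)\big]\,f(x',t(x))\,R(x/x',t(x)).\tag{19}$$

The weight in (19) is nonnegative. Let $\bar D_g$ be the same integral with the bracket replaced by the measured difference $\bar A(x')-\bar A(x)$. Equation (15) gives $0\le D_g\le\bar D_g$, and hence
$$B_g\ \le\ \frac{6}{\Gamma_F(Q_0^2)}\int_{x_0}^1(g_1^p-g_1^n)(x,Q_0^2)\,dx\ \le\ B_g+\bar D_g .\tag{20}$$
The lower bound is built from data alone and contains neither $\alpha_s$ nor a splitting function. If a reference $H$ is available, Result 3 also gives
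$$\kappa_-D_H\le D_g\le\kappa_+D_H ,$$
where $D_H=T_H(x_0)-B_H$ is computed from $r$ in the same way.

Suppose further that $F\ge0$ and $0\le A^*\le\bar A(x_0)$ for $x<x_0$ at $Q_0^2$. The unmeasured small-$x$ region is then bounded by the missing part of the Gross–Llewellyn Smith sum, and the Bjorken sum rule requires
$$B_g\ \le\ \frac{g_A}{3}\ \le\ B_g+\bar D_g+\bar A(x_0)\,\big[1-T_F(x_0)\big].\tag{21}$$
Both bounds in (20) equal the truncated moment when $A^*$ is constant. Between measured bins, and above the last one, $\bar A$ is enclosed by its neighbouring values and by an upper limit on $A^*(1)$.

The main results can be summarized as follows.

- The NS correction to Eq. (2) is given by Eq. (9), with optimal limits on $\kappa_i$.
- For increasing $A^*$, the error of Eq. (2) has a definite sign in the NS channel.
- A fitted $Q^2$ correction has the guaranteed error (14).
- The Bjorken sum is enclosed by Eqs. (20) and (21), with no functional form assumed for $g_1$.

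## 4 Conclusion

The common evolution equation of $g_1^{NS}$ and $F_3$ does not make their ratio independent of $Q^2$. We have shown that it preserves inequalities between the slopes of such ratios, and that these inequalities control the $Q^2$ dependence. The approximate scaling of [2] is thereby replaced by two-sided bounds that hold for a whole class of inputs at once.

The limits of the result are as follows. The shape conditions are assumptions at one scale, which data can refute but finitely many bins cannot prove. The range of couplings is explicit at NLO, while at NNLO and N$^3$LO we have shown only that such a range exists. The gluon term is bounded only at LO, and that bound is weak at small $x$. We have not carried out a numerical analysis of data.

## Appendix

Here we prove Result 1. Put $L=\ln z$, $L_1=\ln(1-z)$ and $\theta=z\,d/dz$. We have $23/6\le b\le9/2$ and $1/a\ge12$.

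For $z<1$ the functions in Eq. (3) are [11,12]
$$\begin{aligned}\frac{P^{(1)-}}{C_F}={}&C_F\Big[-p\big(2LL_1+\tfrac32L\big)-\tfrac{3+7z}{2}L-\tfrac{1+z}{2}L^2-5(1-z)\Big]\\&+C_A\Big[p\big(\tfrac12L^2+\tfrac23-\zeta_2\big)+(1+z)L+3(1-z)\Big]\\&+b\Big[p\big(L+\tfrac53\big)+2(1-z)\Big]+\big(\tfrac12C_A-C_F\big)X,\\ \frac{c_3^{(1)}}{C_F}={}&p\big(L_1-L-\tfrac34\big)+\tfrac{5+z}{4},\end{aligned}$$
where
$$X=2qS+2(1+z)L+4(1-z),\qquad q=\frac{1+z^2}{1+z},$$
$$S=-2\,{\rm Li}_2(-z)+\tfrac12L^2-2L\ln(1+z)-\zeta_2 .$$

With $C_F=4/3$ and $C_A=3$ we obtain $K=C_Fa^2\Phi$, where
$$\Phi=pW+E+\tfrac16X,\qquad W=W_0+W_1,$$
$$W_0=\tfrac32L^2+(2b-2)L+w_0,\qquad w_0=\tfrac1a+\tfrac{29}{12}b+2-3\zeta_2>18,$$
$$W_1=-L_1\big(b+\tfrac83L\big),$$
$$E=\tfrac b4(3-9z)+\big(1-\tfrac53z\big)L-\tfrac23(1+z)L^2+\tfrac73(1-z).$$
We bound the derivative of each piece.

**The term $W_1$.** Use $z\le-L_1\le z/(1-z)$ and $L/(1-z)\ge L-1$. They give
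$$W_1\ge z\big[b+\tfrac83(L-1)\big],\qquad \theta W_1=\frac{z}{1-z}\big(b+\tfrac83L\big)-\tfrac83L_1\ \ge\ z\big(b+\tfrac83L\big).\tag{A1}$$
Since $b>8/3$ and $zL\ge-e^{-1}$, both $W_1$ and $\theta W_1$ exceed $-1$. Therefore
$$W>w_0-1-\tfrac16(2b-2)^2>0,$$
$$W+\theta W\ \ge\ \tfrac32L^2+(2b+1)L+w_0+2b-4\ >\ 0 .\tag{A2}$$
The last inequality holds because $(2b+1)^2/6<17$.

**The product $pW$.** Write $p=1+z+2z^2/(1-z)$. The last term contributes
$$\theta\Big[\frac{2z^2W}{1-z}\Big]=\frac{2z^2}{1-z}\Big[\Big(2+\frac z{1-z}\Big)W+\theta W\Big]\ge0 .$$
Hence
$$\theta(pW)\ \ge\ 3L+2b-2+\theta W_1+z\,(W+\theta W).\tag{A3}$$

**The term $E$.** Direct differentiation gives
$$\theta E=1-\tfrac43L-z\big(\tfrac23L^2+3L+\tfrac94b+4\big).\tag{A4}$$

**The term $X$.** One has $S(1)=0$ and $\theta S=L(1-z)/(1+z)$, so $0\le S\le L^2/2$. Also $\theta q\ge-z$ and $0<q/(1+z)\le1$. Thus
$$\theta X\ \ge\ -zL^2+2L+2-2z .\tag{A5}$$

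Now put $v=L+b-\tfrac13$. Combining (A1)–(A5),
$$\theta\Phi\ \ge\ 2v+z\Big[\tfrac23L^2+\big(2b+\tfrac23\big)L+\tfrac1a+\tfrac{19}{6}b-\tfrac{19}3-3\zeta_2\Big].$$
We use $\tfrac23L^2\ge-4L-6$, $1/a\ge12$ and $\tfrac13+3\zeta_2<\tfrac{95}{18}$. The square bracket is then at least $k\,(L+\tfrac{19}{12})$, where $k=2b-\tfrac{10}3$ and $0<k\le\tfrac{17}3$. So
$$\theta\Phi\ \ge\ 2v+k\,z\big(L+\tfrac{19}{12}\big).\tag{A6}$$

As $z\to0$, the difference $\Phi-\Phi_0$ tends to zero, where
$$\Phi_0=v^2+\tfrac1a-d,\qquad d=\big(b-\tfrac13\big)^2-\tfrac{19}6b-5+\tfrac{10}3\zeta_2<3.6 .$$
Since $\theta\Phi_0=2v$, integration of (A6) from $z=0$ gives
$$\Phi\ \ge\ \Phi_0+k\,z\big(L+\tfrac7{12}\big).\tag{A7}$$

Finally, $z(L+c)\ge-e^{-c-1}$ for any constant $c$. Numerically $\tfrac{17}3e^{-31/12}<0.43$ and $\tfrac{17}3e^{-19/12}<1.2$. Equations (A6) and (A7) become
$$\theta\Phi\ge2v-0.43,\qquad \Phi\ge v^2+\tfrac1a-4.8>0 .$$
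The second inequality proves that $K>0$. The first shows that $K$ is nondecreasing for $L\ge0.55-b$. For $\lambda>0$ and all $z$,
$$\theta\Phi+\lambda\Phi\ \ge\ \lambda v^2+2v+\lambda\big(\tfrac1a-4.8\big)-0.43\ \ge\ \lambda\big(\tfrac1a-4.8\big)-\tfrac1\lambda-0.43 .$$
The right side is nonnegative under condition (4), so $z^\lambda K$ is nondecreasing. This completes the proof.
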